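# Moduli of vector bundles on projective surfaces: a uniform bound for twisted endomorphisms

Claude

*Autonomous unpublished manuscript*

Let $S$ be a smooth complex projective surface, with canonical divisor $K$ and ample divisor $H$. A set of sheaf data $\xi=(r,\det_\xi,c_2(\xi))$, with $r\ge2$, determines a moduli space $\mathcal M_\xi$ of semistable torsion-free sheaves. Its discriminant and expected dimension are
$$\Delta_\xi=c_2-\frac{r-1}{2r}c_1^2,\qquad d_\xi=2r\Delta_\xi-(r^2-1)\chi(\mathcal O_S).$$
O'Grady [O] proved that for $\Delta_\xi\gg0$ the moduli space is irreducible and *good*, that is, its generic point is stable and unobstructed. Behind this theorem is an estimate for the loci
$$W^L_\xi=\{[F]\in\mathcal M_\xi\mid \operatorname{Hom}(F,F\otimes L)^0\neq0\},$$
where $L$ is a line bundle and the superscript denotes the traceless part. Theorem B of [O] states that, for large $\Delta_\xi$,
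$$\dim W_\xi^L\le\lambda_2\Delta_\xi+\lambda_1\sqrt{\Delta_\xi}+\lambda_0'+e_L.\tag{0.1}$$
Here $\lambda_2=23/6$ in rank two, $\lambda_2$ is about $2r-1/(4r^2)$ in large rank, and $e_L\sim (r^2-1)L^2/2$ when $L$ is a large multiple of $H$. The case $L=K$ governs the singularities of $\mathcal M_\xi$, and the case $L=K+C$ governs restriction to a curve $C$. We let $L$ and $C$ vary together with $\xi$, and ask:

1. How large is $W^L_\xi$, as a function of both $\Delta_\xi$ and $L$?
2. When is the space of sheaves with prescribed restriction to $C$ irreducible and of the expected dimension?

Riemann–Roch imposes a limit. Set
$$\chi_\xi(L)=\chi(F,F\otimes L)^0=(r^2-1)\chi(L)-2r\Delta_\xi .$$
If $L\cdot H>K\cdot H$ and $\chi_\xi(L)>0$, then $W_\xi^L$ is the whole moduli space. We prove that for sufficiently positive $L$ the codimension of $W^L_\xi$ always exceeds $-\chi_\xi(L)/2r$. For comparison, let $L$ be a large multiple of $H$. In rank two, (0.1) gives information when $\Delta_\xi$ is above roughly $9L^2$, and in large rank above roughly $2r^4L^2$. Our bound starts exactly at the Riemann–Roch limit, which is roughly $\frac{r^2-1}{4r}L^2$.

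The proof follows O'Grady's plan of cutting a subvariety with the boundary and passing to double duals. Two things are added. First, a Hodge-theoretic argument shows that subvarieties of codimension less than $\Delta_\xi-O(1)$ meet the boundary. Secondly, whenever the passage to double duals is unfavourable for the dimension count, the limiting endomorphisms acquire a generic double point on a flag bundle. This reduces the problem to interpolation.

For fixed $L$ and rank two, the leading term $3\Delta_\xi$ is due to Donaldson [D], with extensions by Friedman [F] and Zuo [Z]. Gieseker and Li [GL] showed in every rank that the codimension tends to infinity. Langer [La] refined O'Grady's effective estimates and extended them to positive characteristic. Dominance of restriction to a fixed curve for $c_2\gg0$ follows from these results (see [BP]). As far as we know, none of these estimates reaches the Riemann–Roch limit.

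We borrow several tools. The two-forms of Section 1 go back to Mukai, Tyurin and Bottacin [Mk, Bo]. Section 2 uses Ådlandsvik's stationarity argument [Å, BC] and the differential Horace method [AH]; the two were combined for Segre–Veronese varieties in [ABGO]. Lemma (3.2) is an algebraic counterpart of the leading term of the Taubes–Donaldson obstruction to gluing instantons.

**Statement of results.** We fix $S$, $H$ and $r$. A *constant* depends only on these. A line bundle $L$ is *$n$-positive* if $L-nH$ is nef. The *boundary* $\partial X$ of $X\subset\mathcal M_\xi$ consists of the points of $X$ whose polystable representative is not locally free.

**Theorem A.** *There is a constant $a_0$ such that every closed subset $X\subset\mathcal M_\xi$ with*
$$\dim X>(2r-1)\Delta_\xi+a_0$$
*has non-empty boundary.*

Theorem A of [O] has $\lambda_2\Delta_\xi+\lambda_1\sqrt{\Delta_\xi}+\lambda_0$ on the right. Our main result is the following.

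**Theorem B.** *There is a constant $n_0$ such that, for every $n_0$-positive line bundle $L$ and every set of sheaf data $\xi$ of rank $r$,*
$$\dim W^L_\xi<d_\xi+\frac{\chi_\xi(L)}{2r}=(2r-1)\Delta_\xi+\frac{r^2-1}{2r}\chi(L)-(r^2-1)\chi(\mathcal O_S).$$

There is no hypothesis on $\Delta_\xi$. For no sufficiently positive $L$ can the right-hand side be lowered by $1$, and in rank two the coefficient of $\Delta_\xi$ is also optimal. The inequality can fail when $L$ is only nef. These assertions are checked at the end of Section 3.

Since $W^L_\xi\subset W^{L'}_\xi$ when $L'-L$ is effective, we get a bound for all line bundles.

**Corollary B′.** *For every line bundle $L$ one has $\dim W^L_\xi\le(2r-1)\Delta_\xi+c_L$, with $c_L$ independent of $\xi$. For nef $L$ one may take $c_L=\frac{r^2-1}{4r}L^2+O(L\cdot H+1)$.*

Now let $C\subset S$ be a smooth curve of genus $g$, and $G$ a stable bundle on $C$ of rank $r$ and determinant $\det_\xi|_C$. Let $\mathcal M_\xi(G)$ be the scheme of $\mu$-stable sheaves in $\mathcal M_\xi$ whose restriction to $C$ is $G$. Its expected dimension is
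$$d_\xi(C)=d_\xi-(r^2-1)(g-1)=-\chi_\xi(K+C).$$

**Theorem C.** *There is a constant $n_1$ such that the following holds for every $n_1$-positive smooth curve $C$, every $\xi$ of rank $r$, and generic $G$.*

1. *$\mathcal M_\xi(G)$ is non-empty if and only if $d_\xi(C)\ge0$. It is then generically smooth of pure dimension $d_\xi(C)$.*
2. *If $d_\xi(C)\ge2r$, then $\mathcal M_\xi(G)$ is irreducible.*

Item (2) covers every value of $c_2$ allowed by Item (1) except the smallest, which we leave open. We have not computed the constants, so we obtain no new explicit threshold for $L=K$. We do not claim that the coefficient $2r-1$ is optimal in Theorem A, or in Corollary B′ for $r\ge3$.

**Notation and conventions.** Replacing $H$ by a multiple, we assume that it is very ample. The empty set has dimension $-\infty$. We write $\operatorname{ad}E$ for the sheaf of traceless endomorphisms, abbreviate Harder–Narasimhan to HN, and set
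$$N=r^2-1,\qquad \kappa_L=\frac{N\chi(L)}{2r},\qquad \delta(X)=\dim X-d_\xi+\Delta_\xi\quad(X\subset\mathcal M_\xi).$$
Thus Theorem B says that $\delta(W^L_\xi)<\kappa_L$. A closed irreducible $X\subset\mathcal M_\xi$ is *admissible* if its generic point is a $\mu$-stable vector bundle.

*Sufficiently positive* means $n$-positive for a large constant $n$. Such an $L$ is very ample, and satisfies $L^2\ge n\,L\cdot H$ and $K\cdot L=O(L\cdot H)$. Hence $L\cdot H/\chi(L)$ tends to zero uniformly as $n$ grows.

Let $b$ be an integer so large that $bH-K$ is ample and all $b$-positive line bundles are very ample. A $\mu$-stable bundle $E$ is *$b$-balanced* if, for every $b$-positive $P$ and generic $C\in|P|$,
$$\mu_{\max}(\operatorname{ad}E|_C)<b\,H\cdot C .$$

We use Bogomolov's inequality, the semistability of tensor products, and the following known results. References to [O] follow the numbering of the arXiv version.

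**(0.2)** [O, Corollary B′, Theorem D]. There is a constant $\Delta_0\geq 0$ such that for $\Delta_\xi\ge\Delta_0$ the space $\mathcal M_\xi$ is non-empty and irreducible of dimension $d_\xi$. Its generic point is a $\mu$-stable bundle $E$ with $H^2(\operatorname{ad}E)=0$.

**(0.3)** [O, (5.7)]. For each line bundle $M$ there is $e_M\geq 0$ such that $\dim\operatorname{Hom}(F,F\otimes M)^0\le e_M$ for all $\mu$-semistable $F$ of rank $r$. In particular $\delta(X)\le\Delta_\xi+e_K$ for admissible $X$.

**(0.4)** [O, (5.45), (3.10)]. There is a constant $\epsilon$ with the following property. If $X\subset\mathcal M_\xi$ is closed and irreducible and $\delta(X)>\epsilon$, then $X$ contains a $\mu$-stable point, and so does $\partial X$ unless it is empty.

**(0.5)** [O, (3.3), (3.5)], [EL]. In an irreducible family of rank-$r$ torsion-free sheaves, each component of the locus of non-locally-free sheaves has codimension at most $r-1$. The scheme of length-$\ell$ quotients of a rank-$r$ bundle on $S$ is irreducible of dimension $(r+1)\ell$.

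**(0.6)** (Grauert–Mülich; [HL1, Theorem 3.1.2 and its proof]). Let $P$ be very ample and let $M_P$ be the kernel of $H^0(P)\otimes\mathcal O_S\to P$. If $Q$ is torsion-free and slope-semistable for $P$, and $C\in|P|$ is generic, then consecutive HN slopes of $Q|_C$ differ by at most $-\mu_{\min}(M_P|_C)$. This number is at most $P^2$.

**(0.7)** A rank-$u$ bundle on a curve of genus $g$ with $\mu_{\max}\le\mu$, where $\mu\ge0$, has at most $u(\mu+1)$ independent sections. It has at most $u(\mu+1-g)$ if $\mu$ is an integer $\ge2g-1$. (For the second bound, twist each HN factor so that its slope lies in $(\mu-1,\mu]$.)

## 1. Complete families of vector bundles

In this section we prove Theorem A. Fix $m>0$ such that $mH-K$ is very ample, and a smooth curve $C\in|mH-K|$. For a bundle $F$ let
$$\Lambda_F=\ker\big(H^1(\mathcal{E}nd\,F)\to H^1(\mathcal{E}nd\,F|_C)\big).$$
Every $\alpha\in\Lambda_F$ has a lift $\tilde\alpha\in H^1(\mathcal{E}nd\,F(-C))$. For $\omega\in H^0(K+C)$ set
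$$\sigma_\omega(\alpha,\alpha')=\operatorname{tr}(\omega\tilde\alpha\cup\alpha')=\operatorname{tr}(\alpha\cup\omega\tilde\alpha')\in H^2(K)=\mathbf C .$$
The two expressions show that this alternating form does not depend on the lifts.

**(1.1) Proposition.** *Let $B$ be a smooth irreducible projective variety, and $\mathcal F$ a rank-$r$ bundle on $S\times B$ such that all $\mathcal F_b|_C$ are isomorphic to one bundle $G$. Then the pull-back of $\sigma_\omega$ by the Kodaira–Spencer map has rank at most $2r^2p_g(S)$ at every point of $B$.*

**Proof.** By Grauert's theorem, applied to $\mathcal Hom(G,\mathcal F|_{C\times B})$, the variety $B$ is covered by affine open sets $U$ with $\mathcal F|_{C\times U}\cong G\boxtimes\mathcal O_U$. Such an isomorphism lifts the Kodaira–Spencer map to $H^1(\mathcal{E}nd\,\mathcal F_b(-C))$. Hence $\sigma_\omega$ defines a regular two-form on $B$, which we denote by the same symbol.

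*Step 1: $\omega\in H^0(K)$.* Up to a universal factor, $\omega\mapsto\sigma_\omega$ is the component of $ch_2(\mathcal F)$ in $H^2(\mathcal O_S)\otimes H^0(\Omega^2_B)$. Since $ch_2$ is real, the conjugate $\overline{\sigma_\omega}$ is the contraction of the component in $H^0(K)\otimes H^2(\mathcal O_B)$ with a linear form on $H^0(K)$. That linear form is a combination of $p_g$ evaluations at points.

Evaluation at $x\in S$ gives a multiple of the Dolbeault class of $\operatorname{tr}(\theta_1\wedge\theta_2)$. Here $z_1,z_2$ are coordinates at $x$, and $\theta_i$ is the matrix of $(0,1)$-forms on $\{x\}\times B$ obtained by contracting a Chern curvature of $\mathcal F$ with $\partial/\partial z_i$. So the class of $\overline{\sigma_\omega}$ has a representative which is pointwise a sum of $r^2p_g$ decomposable forms. Its $(r^2p_g+1)$-th power vanishes, and by Hodge theory so does that of $\sigma_\omega$.

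*Step 2: for any $\omega$ there is $\omega'\in H^0(K)$ with $\sigma_\omega=\sigma_{\omega'}$ on $B$.* Let $S'$ be the projective surface obtained by gluing two copies of $S$ along $C$. Take $U$ as above and $b_0\in U$. Glue $\mathcal F$ on the first copy to the constant family $\mathcal F_{b_0}$ on the second. This gives a bundle $\mathcal F'$ on $S'\times U$. After a twist by an ample line bundle on $S'$, it is pulled back from a Grassmannian. Hence $ch_2(\mathcal F')$ defines a morphism of mixed Hodge structures
$$\gamma\colon H^2(S')^*(-2)\to H^2(U).$$
The folding map $S'\to S$ splits $H^2(\mathcal O_{S'})$ as $H^2(\mathcal O_S(-C))\oplus H^2(\mathcal O_S)$, where $\mathcal O_S(-C)$ is the ideal of the second copy. Let $\eta$ be the composite
$$H^2(S',\mathbf C)\to H^2(\mathcal O_{S'})\to H^2(\mathcal O_S(-C))\xrightarrow{\ \omega\ }\mathbf C .$$

We claim that $\gamma(\eta)=[\sigma_\omega|_U]$, up to the universal factor. On the Grassmannian, $ch_2$ comes from a class in $\mathbb H^4(\Omega^{\ge2})$ whose image in $H^2(\Omega^2)$ is a multiple of the trace of the square of the Atiyah class. Pull this back to the relative de Rham complex $\mathcal O_{S'}\boxtimes\Omega_U^\bullet$. It follows that the image of $ch_2(\mathcal F')$ in $H^2(\mathcal O_{S'})\otimes H^2(U)$ is represented by the closed form given by the trace of the product of two Kodaira–Spencer classes of $\mathcal F'$. These classes are the lifts $\tilde\alpha$, extended by zero to the second copy. This proves the claim.

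Since $\sigma_\omega$ is holomorphic on $B$, its class lies in the summand $I^{2,0}$ of Deligne's bigrading of $H^2(U)$. The bigrading is functorial, so we may replace $\eta$ by its $I^{2,0}$ component. By Mayer–Vietoris that component comes from a pair $(\omega',\omega'')$ of holomorphic forms on the two copies of $S$. The second contributes nothing, because the family is constant there. Hence $\sigma_\omega$ and $\sigma_{\omega'}$ have the same class in $H^2(U)$. Finally, $H^0(\Omega^2_B)$ injects into $H^2(U)$ by [De]. **q.e.d.**

**(1.2) Lemma.** *If $F$ is a $\mu$-semistable bundle of rank $r$, then $h^1(\mathcal{E}nd\,F|_C)\le(2r-2)\Delta_F+O(1)$.*

**Proof.** Let $x_1\ge\dots\ge x_r$ be the HN slopes of $F|_C$ minus $\mu(F|_C)$, repeated according to rank, and let $\ell=\sum_{x_i>0}x_i$. By (0.7) and Riemann–Roch,
$$h^1(\mathcal{E}nd\,F|_C)\le\sum_{i<j}(x_i-x_j)+O(1)\le(2r-2)\ell+O(1).$$
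Let $Q$ be the quotient of $F|_C$ formed by the factors with $x_i\le0$, let $q$ be its rank, and set $E=\ker(F\to Q)$. Then
$$\Delta_E=\Delta_F-\ell-\frac{q(r-q)}{2r}C^2 .$$
Since $F(-C)\subset E\subset F$, the HN slopes of $E$ lie in an interval of length $C\cdot H$. Bogomolov's inequality for the factors and the Hodge index theorem give $\Delta_E\ge-O(1)$. Hence $\ell\le\Delta_F+O(1)$. **q.e.d.**

**Proof of Theorem A.** Let $X$ be closed and irreducible with $\partial X=\emptyset$. By (0.4) we may assume that it contains a $\mu$-stable point.

Fix $x\in S$ and consider framed sheaves $F\to\mathbf C_x$, with stability parameter in $(0,1/r)$. For such a parameter semistable framed sheaves are stable, and their underlying sheaves are semistable. Every non-zero framing of a stable sheaf is stable. By [HL2, Theorem 0.1] there is a fine projective moduli space. Choose in it an irreducible closed subvariety $B$ mapping onto $X$. It carries a family $\mathcal F$ of semistable vector bundles, and the kernels of the Kodaira–Spencer maps have dimension at most $r$.

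Among the bundles $\mathcal F_b|_C$ choose one, $G$, for which $e=h^1(\mathcal{E}nd\,G)$ is maximal. A proper specialization of $G$ has more endomorphisms than $G$, so the locus $\{b\mid\mathcal F_b|_C\cong G\}$ is closed. It has codimension at most $e$, since the versal deformation space of $G$ has dimension $e$. Let $B'$ be one of its components. Let $F$ be the bundle at a generic point of $B'$, and $T\subset\Lambda_F$ the image of the tangent space. Using (0.3),
$$\dim T\ge\dim X-e-r,$$
$$\dim\Lambda_F\le h^1(\mathcal{E}nd\,F)-e+h^2(\mathcal{E}nd\,F(-C))=2r\Delta_\xi-e+O(1).$$

Choose $\omega$ with generic divisor $D\in|mH|$. We show that the radical $R$ of $\sigma_\omega$ on $\Lambda_F$ has bounded dimension. Its inverse image $\tilde R\subset H^1(\mathcal{E}nd\,F(-C))$ has dimension at least
$$\dim R+h^0(\mathcal{E}nd\,G)-h^0(\mathcal{E}nd\,F)=\dim R+e+O(1).$$
Multiplication by $\omega$ sends $\tilde R$ into the annihilator of $\Lambda_F$ in $H^1(\mathcal{E}nd\,F\otimes K)$, which has dimension at most $e$. The kernel of this multiplication has dimension at most $h^0(\mathcal{E}nd\,F\otimes K|_D)$, which is bounded by (0.6) and (0.7). So $\dim R=O(1)$.

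By (1.1), applied to a resolution of $B'$, the form $\sigma_\omega|_T$ has bounded rank. Therefore $2\dim T\le\dim\Lambda_F+O(1)$, which gives
$$\dim X\le r\Delta_\xi+e/2+O(1).$$
Lemma (1.2) completes the proof. **q.e.d.**

## 2. Double points on the flag bundle

Let $Z$ be either $S$ or a smooth curve in $S$, and let $E$ be a rank-$r$ bundle on $S$. Let $Y_Z\to Z$ be the bundle of lines in $\operatorname{ad}E|_Z$ spanned by nilpotents of rank one. A point over $x$ is $[v\otimes\lambda]$, with $v\in E_x$, $\lambda\in E_x^*$ and $\lambda(v)=0$. We write $Y=Y_S$.

The rule $\phi\mapsto\lambda(\phi v)$ identifies $V=H^0(Z,\operatorname{ad}E\otimes L)$ with a space of sections of a line bundle on $Y_Z$. We say that $\phi$ is *singular* at $y$ if its first jet at $y$ vanishes. The space of first jets has dimension
$$w=\dim Y_Z+1=\dim Z+2r-2,$$
which is $2r$ when $Z=S$. For $U\subset V$, let $U(k)$ be the subspace of elements singular at $k$ generic points. When $Z=S$, let $k_L(E)$ be the least $k\geq0$ with $V(k)=0$. This number is upper semicontinuous in $E$.

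This section is devoted to two bounds for it.

**(2.1) Proposition.** *Fix $\Delta_1$. If $L$ is sufficiently positive, depending on $\Delta_1$, then every $\mu$-stable bundle $E$ with $\Delta_E\le\Delta_1$ satisfies $k_L(E)\le\lceil\kappa_L-\Delta_E\rceil$.*

**(2.2) Proposition.** *Fix $b$ and $\Delta_1$. If $L$ is sufficiently positive, depending on $b$ and $\Delta_1$, then every $b$-balanced bundle $E$ with $\Delta_E\ge\Delta_1$ satisfies $k_L(E)<\kappa_L-\Delta_1+2r+1$.*

**Interpolation up to a bounded error.** Let $D$ be a generic member of $|H|$ if $Z=S$, and a generic point if $Z$ is a curve. Suppose that every rank-$u$ subsheaf of $\operatorname{ad}E\otimes L|_Z$ has at most $uh$ independent sections, and that $h^0(\operatorname{ad}E\otimes L|_D)\le h'$. Set
$$\theta=\frac{(2r-3)w}{(2r-2)(w-1)}<1,\qquad T=\max\{\theta Nh/w,\ h'\}.$$
For $U\subset V$, let $\tau(U)$ be the dimension of the space of first jets of elements of $U$ at a generic point.

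**(2.3) Lemma.** *If $0<\tau(U)<w$, then $\dim U\le T\,\tau(U)$.*

**Proof.** Let $\varphi$ be the rational map on $Y_Z$ defined by $U$. Its differential has generic rank $\tau(U)-1$. Suppose first that the kernel of $d\varphi$ at a generic point is not vertical. Then $Y_D$ dominates the image of $\varphi$, so $U$ restricts injectively to $D$, and $\dim U\le h'$.

Otherwise $\tau(U)=\dim Z+\tau'$, where $\tau'\le2r-3$ is the corresponding number for a generic fibre $Y_x$. Let $U_x\subset\mathfrak{sl}_r$ be the space of values of $U$ at $x$, and $u$ its dimension. We claim that $\tau'\ge(2r-2)u/N$.

For a subspace $A\subset\mathfrak{sl}_r$, let $f(A)$ be the dimension of the space of elements of $A$ singular at a generic point of $Y_x$. Then $f(A+A')+f(A\cap A')\ge f(A)+f(A')$. Hence the subspaces maximizing
$$f(A)-\frac{N-(2r-2)}N\dim A$$
are closed under sums. The largest of them is $SL_r$-invariant, so it is $0$ or $\mathfrak{sl}_r$. In both cases the maximum is zero. Since $\tau'=u-f(U_x)$, the claim follows. Therefore
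$$\dim U\le uh\le\frac{Nh}{2r-2}\,\tau'\le\frac{Nh}{2r-2}\cdot\frac{2r-3}{w-1}\,\tau(U)\le T\,\tau(U).$$
**q.e.d.**

**(2.4) Lemma.**

1. *If $k\ge\max\{T,\dim V/w\}+w$, then $V(k)=0$.*
2. *If $T$ and $k$ are both at most $\dim V/w-w$, then $\dim V(k)=\dim V-wk$.*

**Proof.** The numbers $a_k=\tau(V(k))=\dim V(k)-\dim V(k+1)$ are non-increasing, and $a_k=0$ only if $V(k)=0$.

Suppose that $a_k=a_{k+1}=a$ with $0<a<w$, and take generic points $y,y_1,\dots,y_{k+1}$. The elements singular at $y_1,\dots,y_k$, and those singular at $y_1,\dots,y_{k+1}$, have the same space of jets at $y$, because these spaces are nested and of equal dimension. Exchanging the points one at a time, we see that this space does not depend on the generic points $y_1,\dots,y_k$.

Let $U$ be the span of the spaces $V(k)$ as these points vary. Then $\tau(U)=a$ and $U(k)=V(k)$. So each of the first $k+1$ generic double points imposes $a$ conditions on $U$, and $\dim U>ka$. By (2.3), $k<T$.

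Let $k_1\le\dim V/w$ be the first index with $a_{k_1}<w$, and let $k_2=\max\{k_1,\lceil T\rceil\}$. From $k_2$ on, the sequence decreases strictly until it vanishes. So $V(k_2+w-1)=0$, which proves (1). It also gives $k_2\ge\dim V/w-w+1$. Under the hypothesis of (2) this forces $k_1=k_2$, and (2) follows. **q.e.d.**

**Proof of Proposition (2.2).** By Proposition (5.4), proved below, we may take $h=\chi(L)+O(L\cdot H)$ and $h'=O(L\cdot H)$, and we have $\dim V/2r\le\kappa_L-\Delta_1$. Thus $T\le\theta\kappa_L+O(L\cdot H)\le\kappa_L-\Delta_1$ for sufficiently positive $L$. Apply (2.4)(1). **q.e.d.**

**Proof of Proposition (2.1).** In this proof constants may depend on $\Delta_1$, and $w=2r$. The bundles $\operatorname{ad}E$ form a bounded family, so $\operatorname{ad}E(mH)$ is globally generated for a constant $m$. By self-duality, $\operatorname{ad}E$ is a subbundle of a sum of copies of $\mathcal O_S(mH)$.

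Let $C\in|w^2H|$ be generic, and set
$$V_j=H^0(\operatorname{ad}E\otimes L(-jC))\quad(j=0,1,2),\qquad V_C=H^0(\operatorname{ad}E\otimes L|_C).$$
Write $v_j$ and $v_C$ for their dimensions. Griffiths' theorem [Laz, §7.3] says that $K\otimes\mathcal G\otimes\det\mathcal G\otimes A$ has no higher cohomology when $\mathcal G$ is globally generated and $A$ is ample. So for sufficiently positive $L$,
$$v_0=w(\kappa_L-\Delta_E),\qquad v_0-v_1=v_C=N\,L\cdot C+O(1),\qquad v_1-v_2=v_C+O(1).$$
A rank-$u$ subsheaf of $\operatorname{ad}E$ embeds in $\mathcal O(mH)^{\oplus u}$, on $S$ or on $C$. Hence for $V_1$ and $V_2$ we may take $h=\chi(L)+O(L\cdot H)$ and $h'=O(L\cdot H)$. For $V_C$ we may take $h=L\cdot C+O(1)$ and $h'=N$. Since $\theta<1$, the hypothesis on $T$ in (2.4)(2) holds in all three cases.

Set
$$k=\Big\lceil \frac{v_0}{w}\Big\rceil,\qquad p=\Big\lfloor\frac{v_C}{w-1}\Big\rfloor-(w-1),\qquad q=v_C-(w-1)p,\qquad k'=k-p-q .$$
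Then $0\le q<w^2$ and
$$wk'=v_1-p+O(1)=v_2+(w-2)p+O(1).$$
As $p$ is large,
$$k'+q\le v_1/w-w,\qquad k'\ge v_2/w+w.\tag{2.5}$$
Choose generic points $a_1,\dots,a_p,b_1,\dots,b_q\in Y_C$ and $y_1,\dots,y_{k'}\in Y$. We claim the following.

(i) *An element of $V_C$ which is singular at the $a_i$ and vanishes at the $b_j$ is zero.*

(ii) *An element of $V_1$ is zero if it is singular at the $y_i$, vanishes at the $a_i$, and has restriction to $Y_C$ singular at the $b_j$.*

By (2.4)(2), $V_C(p)$ has dimension $q$, which gives (i).

For (ii), the $b_j$ are generic points of $Y$, since $C$ is generic and $q<w^2$. By (2.5) and (2.4)(2), the conditions at the $y_i$ and $b_j$ are independent. They define a subspace of dimension
$$v_1-wk'-(w-1)q=v_0-wk+p\le p .$$
This subspace restricts injectively to $Y_C$, because $V_2(k')=0$ by (2.5) and (2.4)(1). So none of its non-zero elements vanishes at the $p$ generic points $a_i$.

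Now suppose that $V_0(k)\ne0$. Near $b_j$ take coordinates $(z,x)$ centred at $b_j$, where $z$ is the equation of $C$, and let $b_j(t)=(t,0)$. By semicontinuity there is $\phi_t\in V_0\otimes\mathbf C\{t\}$ with $\phi_0\neq0$, singular at the $k$ points $y_i$, $a_i$, $b_j(t)$.

Taylor's formula gives $\phi_t(b_j)=O(t^2)$. By (i), $\phi_t|_C=O(t^2)$, so $\phi_t=z\psi_t+O(t^2)$ with $\psi_t\in V_1\otimes\mathbf C\{t\}$. Divide the equations $\phi_t(t,0)=0$ and $\partial_x\phi_t(t,0)=0$ by $t$, and put $t=0$. This shows that $\psi_0|_{Y_C}$ is singular at $b_j$. Moreover $\psi_0$ vanishes at the $a_i$ and is singular at the $y_i$. By (ii), $\psi_0=0$, contradicting $\phi_0\ne0$. **q.e.d.**

## 3. Descent through the boundary

In this section we prove Theorem B and discuss its sharpness.

**Limits of endomorphisms.** Let $F$ be torsion-free and $E=F^{**}$. We say that $F$ has a *simple singularity* at $x$ if near $x$ it is the kernel of a surjection $\lambda\colon E\to\mathbf C_x$. Choose coordinates $z_1,z_2$ and a frame $e_0,\dots,e_{r-1}$ of $E$ with $\lambda=e_0^*$. Then $F$ is generated by
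$$f_1=-z_2e_0,\quad f_2=z_1e_0,\quad e_1,\dots,e_{r-1},$$
with the single relation $z_1f_1+z_2f_2=0$.

In a deformation $\mathcal F$ of $F$ over an analytic germ $B$, the generators and the relation lift. After a change of generators which is the identity on $F$, the relation becomes
$$(z_1-\zeta_1)f_1+(z_2-\zeta_2)f_2+\sum_{i\ge1}\beta_ie_i=0,\tag{3.1}$$
where $\zeta_i,\beta_i$ are functions on $B$ vanishing at the origin. We regard $\beta$ as a map $B\to\ker\lambda\subset E_x$. The sheaf $\mathcal F_b$ is locally free near $x$ exactly when $\beta(b)\ne0$.

If $B$ is a disc and $\beta(t)=t^mv+\cdots$ with $v\ne0$, we call $[v\otimes\lambda]\in Y$ the *direction* of the deformation at $x$.

**(3.2) Lemma.** *In this situation let $\phi\colon\mathcal F\to\mathcal F\otimes L$ be traceless. Then $\phi_0\in H^0(\operatorname{ad}E\otimes L)$ is singular at $[v\otimes\lambda]$.*

**Proof.** We may assume that $v=e_1$ and that the relation is $z_1f_1+z_2f_2+t^me_1=0$. Trivialize $L$ and lift $\phi$ to an endomorphism $\Phi$ of the free module on the generators. It multiplies the relation by a function. Subtracting that scalar does not affect $\lambda'(\phi_0v')$ when $\lambda'(v')=0$, so we may assume that $\Phi$ kills the relation.

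The sequence $z_1,z_2,t^m$ is regular. Hence there are $A_1,A_2,A_3$ in the free module with
$$\Phi f_2=z_1A_1-t^mA_3,\qquad \Phi e_1=z_1A_2+z_2A_3 .$$
At $t=0$ we get $\phi_0(e_0)\in F$ and $\phi_0(e_1)\in\mathfrak m_xF$. In particular $\phi_0(E)\subset F$. Therefore $\lambda\circ\phi_0(x)=0$, $\phi_0(x)v=0$, and $e_0^*(\phi_0e_1)\in\mathfrak m_x^2$. These three conditions imply that the first jet vanishes. **q.e.d.**

**(3.3) Corollary.** *Let $\mathcal F$ be a family of torsion-free sheaves over a disc, with $\mathcal F_t$ locally free for $t\neq0$, and let $E=\mathcal F_0^{**}$. Then $k_L(\mathcal F_t)\le k_L(E)$ for small $t\ne0$. If $\mathcal F_0$ has a simple singularity at which the direction is a generic point of $Y$, then $k_L(\mathcal F_t)\le\max\{0,k_L(E)-1\}$.*

**Proof.** Let $j$ be the asserted bound. Choose $j$ generic points of $Y$, and extend them to sections $y_i(t)$ of the flag bundles of the $\mathcal F_t$. If the assertion fails, there is a non-zero traceless $\phi\colon\mathcal F\to\mathcal F\otimes L$, defined near $t=0$ and singular along these sections. Dividing by a power of $t$, we may assume that $\phi_0\ne0$. Then $\phi_0$ is singular at $j$ generic points, and in the second case at one more by (3.2). This contradicts the definition of $k_L(E)$. **q.e.d.**

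**One step of the descent.** For admissible $X$, let $k_L(X)$ be the value of $k_L$ at its generic point.

**(3.4) Proposition.** *Let $X\subset\mathcal M_\xi$ be admissible, with $k_L(X)>0$, and suppose that $\partial X$ contains a $\mu$-stable point. Then there is an admissible $X'\subset\mathcal M_{\xi'}$, where $\xi'$ has the same rank and determinant and smaller $c_2$, such that*
$$k_L(X')\ge k_L(X),\qquad\delta(X')\ge\delta(X)-1,\qquad k_L(X')+\delta(X')\ge k_L(X)+\delta(X).$$

**Proof.** Let $Z$ be a component of the $\mu$-stable part of $\partial X$, and $\ell$ the length of $F^{**}/F$ for generic $[F]\in Z$. Let $X'$ be the closure of the set of these double duals. By (0.5),
$$\dim X'+(r+1)\ell\ge\dim Z\ge\dim X-(r-1).\tag{$*$}$$
So the integer $\delta(X')-\delta(X)$ is at least $(r-2)(\ell-1)-1$. Apply (3.3) to an arc in $X$ through $[F]$ not contained in the boundary. With semicontinuity this gives $k_L(X')\ge k_L(X)$.

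It remains to show that $k_L(X')>k_L(X)$ when $\delta(X')=\delta(X)-1$. In that case both inequalities in $(*)$ are equalities, and $r=2$ or $\ell=1$. By (0.5), the kernel $F$ of a generic length-$\ell$ quotient of a generic $[E]\in X'$ is a generic point of $Z$. It has a simple singularity at a generic pair $(x,\lambda)$. By (3.3) it suffices to find an arc in $X$ through $[F]$, not contained in the boundary, with generic direction at $x$.

If $r=2$, then $(x,\lambda)$ determines the direction, and any such arc will do. If $\ell=1$, then $Z=\beta^{-1}(0)$ near $[F]$. For any non-zero $v\in\ker\lambda$, the germ $\beta^{-1}(\mathbf Cv)\subset X$ has dimension at least $\dim X-(r-2)>\dim Z$. It therefore contains an arc with direction $[v\otimes\lambda]$. **q.e.d.**

**Proof of Theorem B.** Choose a constant $a\ge\max\{\epsilon,\Delta_0+e_K+1\}$ so large that Theorem A applies whenever $\delta(X)>a$. Let $\Delta_1=a+2r+1$, and let $b$ be the constant of Proposition (5.1) below. Choose $n_0$ so that every $n_0$-positive $L$ has $\kappa_L>a$ and satisfies (2.1) and (2.2).

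Suppose that $\delta(W^L_\xi)\ge\kappa_L$. By (0.4), the closure $X$ of some component of the $\mu$-stable part of $W^L_\xi$ has $\delta(X)\ge\kappa_L$. If its generic sheaf has colength $\ell>0$ in its double dual, replace $X$ by the closure of the set of double duals. By (0.5) this increases $\delta$ by at least $(r-2)\ell\geq 0$, and twisted endomorphisms extend to double duals. So we may assume that $X$ is admissible, with $k_L(X)\ge1$ and $\delta(X)\ge\kappa_L$.

As long as $\delta>a$, Theorem A and (0.4) allow us to apply (3.4). The process stops, by Bogomolov's inequality. We reach an admissible $X_*\subset\mathcal M_{\xi_*}$ with
$$a-1<\delta(X_*)\le a,\qquad k_L(X_*)+\delta(X_*)\ge\kappa_L+1.\tag{3.5}$$
By (0.3), $\Delta_{\xi_*}\ge\delta(X_*)-e_K>\Delta_0$. Hence $\delta(X_*)\le\Delta_{\xi_*}$ by (0.2).

If $\Delta_{\xi_*}\le\Delta_1$, Proposition (2.1) gives
$$k_L(X_*)<\kappa_L+1-\Delta_{\xi_*}\le\kappa_L+1-\delta(X_*).$$
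If $\Delta_{\xi_*}>\Delta_1$, we use that $\delta(X_*)>0$. By (5.1) a very general point of $X_*$ is $b$-balanced, and Proposition (2.2) gives $k_L(X_*)<\kappa_L-a$. Both cases contradict (3.5). **q.e.d.**

**Examples.** In the first three, $L$ is sufficiently positive.

*The constant term is optimal.* Choose $\xi$ with $\kappa_L-1\le\Delta_\xi<\kappa_L$. Then $\chi_\xi(L)>0$, so $W^L_\xi=\mathcal M_\xi$ and $\delta(W^L_\xi)=\Delta_\xi\ge\kappa_L-1$.

*The coefficient $3$ is optimal in rank two.* Write a fixed $\mu$-stable bundle as an extension of $I_{Z_0}\otimes B$ by $A$, where $A$ and $B$ are line bundles. Consider the non-split extensions
$$0\to A\to F\to I_Z\otimes B\to0\quad\text{with}\quad H^0(I_Z\otimes B\otimes A^{-1}\otimes K)=0 .$$
For $Z$ of fixed large length they form an irreducible family of dimension $3\Delta_F+O(1)$. Adding generic points to $Z_0$ shows that the family has $\mu$-stable members. Since $\dim\operatorname{Hom}(A,F)$ is bounded for these, they fill a locus of dimension $3\Delta_F+O(1)$ in the moduli space. This locus lies in $W^L_\xi$, because $A-B+L$ is effective.

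*The determinantal codimension $1-\chi_\xi(L)$ is too much to expect.* Suppose that $\chi_\xi(L)\le0$. Set $j=\lfloor-\chi_\xi(L)/(r+1)\rfloor+1$, and assume that $\Delta_\xi-j\ge\Delta_0$. The $\mu$-stable sheaves with $j$ simple singularities have codimension $(r-1)j$. For such a sheaf $h^0(\operatorname{ad}F^{**}\otimes L)\ge\chi_\xi(L)+2rj$, and preserving $F$ imposes at most $(r-1)j$ conditions. So they all lie in $W^L_\xi$. In rank two, within this range,
$$-\chi_\xi(L)/4<\operatorname{cod}W^L_\xi\le1-\chi_\xi(L)/3 .$$

*Nefness does not suffice.* Let $S=\mathbf P^1\times\mathbf P^1$ with first projection $\pi$, let $L=\pi^*\mathcal O(n)$, and let $\xi=(2,\mathcal O_S,c)$ with $c$ large. The generic $F$ is trivial on a generic fibre $f$, since $H^2(\operatorname{ad}F(-f))=0$. By Riemann–Roch $\deg\pi_*F\ge-c$. As $\operatorname{Sym}^2\pi_*F\subset\pi_*\operatorname{ad}F$, we get $W^L_\xi=\mathcal M_\xi$ for $n\ge c$. But $\chi_\xi(L)\le0$ for $n\le\frac43c-1$.

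## 4. Irreducibility of the fibres of restriction

We now prove Theorem C. Choose $n_1$ so that $K+C$ is $n_0$-positive, $g\ge4$, and
$$N(g-1)>2r\Delta_0-N\chi(\mathcal O_S)+e_K .$$
Let $\mathcal U$ be the moduli space of stable rank-$r$ bundles on $C$ with determinant $\det_\xi|_C$. Let $\rho$ be the restriction morphism to $\mathcal U$, defined on the open set of $\mu$-stable sheaves whose restriction is locally free and stable.

**Proof of Item (1).** If $d_\xi(C)<0$, then (0.2) and (0.3) show that the domain of $\rho$ has dimension less than $\dim\mathcal U$.

If $d_\xi(C)\ge0$, then $\Delta_\xi\ge\Delta_0$, and Theorem B shows that the generic $[F]$ is not in $W_\xi^{K+C}$. Thus $H^2(\operatorname{ad}F(-C))=H^2(\operatorname{ad}F)=0$. The map from deformations of $F$ to deformations of $F|_C$, with fixed determinants, is therefore smooth. Stable bundles are dense among the latter, so $\rho$ is dominant. The remaining assertions follow from (0.2) and generic smoothness. **q.e.d.**

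**Lifting Hecke curves.** Assume now that $d_\xi(C)\ge2r$. Let $f\colon\mathcal U'\to\mathcal U$ be the normalization of $\mathcal U$ in the algebraic closure of $\mathbf C(\mathcal U)$ in $\mathbf C(\mathcal M_\xi)$. On the smooth locus of its domain, $\rho$ lifts to a morphism $\rho'$ to $\mathcal U'$. We must show that $f$ has degree one.

Let $G\in\mathcal U$, let $x\in C$ with coordinate $z$, and let $e_0,\dots,e_{r-1}$ be a frame of $G$ near $x$. For $u\in\mathbf C$, let $G_u$ be the modification of $G$ at $x$ with frame
$$e_0-ue_1/z,\ e_1,\dots,e_{r-1}.$$
Together with its limit at $u=\infty$, this family is a *Hecke curve* through $G=G_0$. For generic $G$ it is a non-constant complete curve in $\mathcal U$ [NR].

**(4.1) Lemma.** *For generic $G$, each map $u\mapsto G_u$ lifts to $\mathcal U'$ through every point of $f^{-1}(G)$.*

**Proof.** Let $\xi'$ be obtained from $\xi$ by lowering $c_2$ by one, so that $d_{\xi'}(C)\ge0$. Consider the $\mu$-stable bundles $[E]\in\mathcal M_{\xi'}$ with $E|_C$ stable and $H^2(\operatorname{ad}E)=0$. The colength-one subsheaves of such an $E$ are smooth points of $\mathcal M_\xi$. Those which are singular off $C$ form a connected family on which $\rho$ is constant. So $\rho'$ maps them to a single point $G'(E)$ over $E|_C$.

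The points $G'(E)$ form a constructible set, which dominates $\mathcal U$ by Item (1) for $\xi'$. Since $\mathcal U'$ is irreducible, this set contains $f^{-1}(G)$ for generic $G$. It therefore suffices to lift through $G'(E)$, where $E|_C=G$.

Extend the frame to $E$, and choose coordinates with $C=\{z_2=0\}$ and $z_1=z$. Let $F_s$ be the kernel of $e_0^*\colon E\to\mathbf C_{(0,s)}$, and write the universal deformation of $F_0$ in the form (3.1). The differential of $(\zeta_1,\zeta_2,\beta)$ is the map
$$\operatorname{Ext}^1(F_0,F_0)^0\to H^0(\mathcal Ext^1(F_0,F_0)),$$
which is onto because $H^2(\operatorname{ad}E)=0$. So there is a family $F_{s,t}$ with $F_{s,0}=F_s$, $\zeta=(0,s)$ and $\beta=te_1$.

Put $t=su$, so that $(s,u)$ varies in a neighbourhood of $\{0\}\times\mathbf C$. On $C$ the relation is
$$zf_1-sf_2+sue_1=0 .$$
Modify the restricted family along $z=0$ by taking the frame $(f_2-ue_1)/z,\ e_1,\dots,e_{r-1}$. This gives a family of vector bundles on $C$. For $s\ne0$ the first vector is $f_1/s$, so the bundle is $F_{s,su}|_C$. For $s=0$ the bundle is $G_u$.

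The classifying map to $\mathcal U$ is defined near $s=0$, and $\rho'$ lifts it over $s\ne0$. Since $f$ is finite, the lift extends across $s=0$ by Riemann's extension theorem. Along $u=0$ it is constant, equal to $G'(E)$. **q.e.d.**

**Proof of Item (2).** Suppose that $f$ has a branch divisor. The moduli space of semistable bundles on $C$ with fixed determinant is locally factorial with Picard group $\mathbf Z$ [DN]. So every complete curve in $\mathcal U$ meets this divisor.

Hecke curves with a marked point are parametrized by a flag bundle over $\mathcal U\times C$, and evaluation at the marked point is the smooth projection to $\mathcal U$. By generic smoothness, a generic Hecke curve meets the branch divisor transversally at generic points. The covering $f$ then has non-trivial monodromy along that curve, contradicting (4.1).

By purity of the branch locus $f$ is étale. Since $\mathcal U$ is simply connected [DU], $f$ has degree one. **q.e.d.**

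## 5. Estimates

Here we prove the two propositions on balanced bundles used above. They are independent of Sections 1–4. They allow $L$ to approach the boundary of the ample cone.

**Large families are balanced.**

**(5.1) Proposition.** *There is a constant $b$ such that, if $X$ is admissible and $\delta(X)>0$, a very general point of $X$ is $b$-balanced.*

Let $P$ be any ample divisor. For a torsion-free sheaf $Q$ set
$$\nu(Q)=c_1(Q)/\operatorname{rk}Q,\qquad p(Q)=\nu(Q)\cdot P/H\cdot P .$$
Write $p_{\max}(Q)$ and $p_{\min}(Q)$ for the extreme values of $p$ on the HN factors for $P$, and call their difference the *spread* of $Q$. All implied constants below are independent of $P$.

Consider a filtration of a torsion-free sheaf $E$ with torsion-free quotients $Q_1,\dots,Q_n$ of ranks $r_i$, where $Q_1$ is the subsheaf. Set
$$\eta_i=\nu(Q_i)-\nu(E),\quad p_i=p(Q_i)-p(E),\quad q=-\sum r_i\eta_i^2,\quad x_k=-\sum_{i\le k}r_i\,\eta_i\cdot H .$$
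By the Hodge index theorem $(\eta_i-p_iH)^2\le0$. Additivity of the Chern character and summation by parts give
$$\Delta_E=\sum\Delta_{Q_i}+\frac q2,\qquad q\ge2\sum_{k<n}(p_k-p_{k+1})x_k+H^2\sum r_ip_i^2 .\tag{5.2}$$

**(5.3) Lemma.** *For each $s\ge1$ there is $s'>s$, independent of $P$ and $\xi$, with the following property. Let $X$ be admissible. Suppose that for generic $[E]\in X$ the HN filtration for $P$ has a coarsening with $n\ge2$ quotients $Q_i$, each of spread at most $s$, such that $p_{\min}(Q_i)-p_{\max}(Q_{i+1})>s'$ for all $i<n$. Then $\delta(X)\le0$.*

**Proof.** Since $E$ is $\mu$-stable for $H$, the $x_k$ are positive for $0<k<n$. Let $x=1+\max x_k$. For $s'\ge4$, (5.2) gives
$$q\ge2s'(x-1)+s'^2/4\ge s'x .$$
We have $\eta_i\cdot H=O(x)$. Decomposing $\eta_i$ along $H$ and its orthogonal complement, we get $\eta_i\cdot K=O(x+\sqrt q)$.

Stability of $E$ also shows that the HN slopes of $Q_i$ for $H$ are $\mu(E)+O(x)$. Hence the numbers $x_k$ attached to the HN filtration of $Q_i$ for $P$ are at least $-O(x)$. By (5.2) and Bogomolov's inequality,
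$$\Delta_{Q_i}\ge-O(sx).$$

Next let $\mathcal G=\mathcal{E}nd(Q_i^{**})\otimes K$. Since $p_{\max}(\mathcal G)\le s+O(1)$, we have $H^0(\mathcal G(-jH))=0$ for some positive $j=O(s)$. For generic $D\in|H|$, (0.6) and (0.7) give $h^0(\mathcal G|_D)=O(x)$. Restricting to $D$ repeatedly, we obtain
$$\dim\operatorname{Hom}(Q_i,Q_i\otimes K)=O(sx).$$
For $i<j$ and large $s'$ we have $\operatorname{Hom}(Q_i,Q_j\otimes K)=0$.

The filtration deforms along $X$. So $\dim X\le\dim\operatorname{Ext}^1_-(E,E)$, where $\operatorname{Ext}_-$ denotes the filtered Ext groups ([DL], [HL1, 2.A]). These are computed by a spectral sequence from the groups $\operatorname{Ext}(Q_j,Q_i)$ with $i\le j$. The group $\operatorname{Ext}^0_-$ has dimension one, and $\operatorname{Ext}^2_-$ has dimension $O(sx)$ by Serre duality. Therefore
$$\dim X\le-\chi(E,E)+\sum_{i<j}\chi(Q_i,Q_j)+O(sx).$$
By Riemann–Roch,
$$\sum_{i<j}\chi(Q_i,Q_j)=-\frac{rq}2-\sum(r-r_i)\Delta_{Q_i}+O(x+\sqrt q).$$
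Together with (5.2) this gives
$$\delta(X)\le-\frac{(r-1)q}2-\sum(r-1-r_i)\Delta_{Q_i}+O(sx+\sqrt q)\le-\frac q2+O(sx+\sqrt q).$$
Since $q\ge s'x$, the right-hand side is negative when $s'$ is large compared with $s$. **q.e.d.**

**Proof of Proposition (5.1).** Set $s_0=1$ and $s_{j+1}=(rs_j)'$, in the notation of (5.3). For generic $[E]\in X$ there are at most $r-1$ gaps between consecutive values of $p$ on the HN factors. So one of the $r$ intervals $(s_j,s_{j+1}]$, $0\le j<r$, contains no gap. If some gap exceeded $s_r$, merging the factors separated by gaps at most $s_j$ would contradict (5.3). Hence $E$ has spread at most $rs_r$. For very general $E$ this holds for all ample classes $P$ at once.

By (0.6) it remains to find a constant $m$ such that $M_P(mH)$ is globally generated for all sufficiently positive $P$. For then, with $C\in|P|$ generic, the HN slopes of $E|_C$ lie in an interval of length $(rs_r+2rm)H\cdot C$.

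Let $\mathcal I$ be the ideal of the diagonal of $S\times S$. Choose an exact sequence
$$\mathcal R_2\to\mathcal R_1\to\mathcal R_0\to\mathcal I\to0,$$
where $\mathcal R_i$ is a sum of copies of $\mathcal O(-m_iH)\boxtimes\mathcal O(-m_iH)$. For sufficiently positive $P$, Kodaira vanishing kills the higher direct images of $\mathcal R_i\otimes\pi_2^*P$ under $\pi_1$. So $\pi_{1*}(\mathcal R_0\otimes\pi_2^*P)$ maps onto $\pi_{1*}(\mathcal I\otimes\pi_2^*P)=M_P$, and we may take $m=m_0$. **q.e.d.**

**Sections of balanced bundles.**

**(5.4) Proposition.** *Fix $b$ and $\Delta_1$, and let constants depend on them. If $L$ is sufficiently positive and $E$ is $b$-balanced, then:*

1. *every rank-$u$ subsheaf of $\operatorname{ad}E\otimes L$ has at most $u\big(\chi(L)+O(L\cdot H)\big)$ independent sections;*
2. *$h^0(\operatorname{ad}E\otimes L|_D)=O(L\cdot H)$ for generic $D\in|H|$;*
3. *$h^0(\operatorname{ad}E\otimes L)\le N\chi(L)-2r\min\{\Delta_E,\Delta_1\}$.*

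**Proof.** Since $H^0(\operatorname{ad}E)=0$, sections of the subsheaf restrict injectively to a generic $C\in|L|$. They land in a sheaf of rank at most $u$ with $\mu_{\max}\le L^2+b\,L\cdot H$. Now (0.7) and adjunction give (1). Item (2) follows from (0.6) and (0.7).

For (3), Riemann–Roch and (0.3) give a constant $c$ with
$$h^1(\operatorname{ad}E(K+bH))\le2r\Delta_E+c .$$
Fix a positive integer $n\ge c+2r\Delta_1$. Set $L'=L-nH$, which is still sufficiently positive, and $\mathcal G=\operatorname{ad}E\otimes L'$. For generic $C\in|L'-K-bH|$, the group $H^1(\mathcal G|_C)$ is dual to $H^0(\operatorname{ad}E(-bH)|_C)$. This vanishes because $E$ is $b$-balanced. Hence $h^1(\mathcal G)\le2r\Delta_E+c$.

We finish with an argument of Mumford [Mu, Lecture 14]. By (0.6), $\mathcal G|_D$ is $0$-regular. So $h^1(\mathcal G(iH))$ is non-increasing for $i\ge0$. If the values at $i-1$ and $i$ agree, then $H^0(\mathcal G(iH))\to H^0(\mathcal G(iH)|_D)$ is onto. By regularity the same then holds for all larger $i$. The sequence is thus constant from there on, and it is zero by Serre vanishing. So it decreases strictly until it vanishes, and
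$$h^1(\operatorname{ad}E\otimes L)\le\max\{0,\,2r(\Delta_E-\Delta_1)\}.$$
Riemann–Roch gives (3). **q.e.d.**
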